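\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{say}[prop]{}
\newtheorem{rema}[prop]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ao}{\mathbb{A}^1}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\hM}{\widehat{M}}
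\newcommand{\Mgd}{\overline{\mathfrak{M}}_g(\bP,d)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\ini}{in}

\title[Derived Resolution beyond Perfect Complexes]
{Derived Resolution beyond Perfect Complexes, and Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an integral algebraic stack with complete intersection singularities, every bounded coherent complex, perfect or not, is diagonalized in all degrees by a single blowup. Conversely, an integral Deligne--Mumford stack $M$ of finite type over an algebraically closed field is a local complete intersection as soon as $M\times M\times M$ has this property. Our method also resolves all twists of the tautological complex on the primary component of the moduli of stable maps at once, in every genus, and it gives a substitute for resolution over non-integral stacks.
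\end{abstract}

\maketitle

\section{Introduction}

The stack $\Mgd$ of stable maps to a projective space $\bP$ carries a universal curve and a universal map,
$$\pi:\cX\longrightarrow\Mgd,\qquad \ff:\cX\longrightarrow\bP .$$
In order to give the complex $R\pi_*\ff^*\sO_\bP(k)$ an Euler class, Hu and Li proved a general resolution theorem \cite[Theorems 1.1 and 4.3]{HL}. It applies to a perfect complex placed in non-negative degrees on an integral Deligne--Mumford (DM) stack of characteristic zero. After a birational base change, all the differentials of such a complex are locally diagonal, and so its $\sH^0$ is locally free.

Their construction blows up the determinantal ideals one after another, and so needs these ideals to be finite in number. That fails in two natural situations. One is the problem of treating all $k$ at once. The other is that of a coherent sheaf on a singular stack, whose free resolution is usually infinite. We prove a resolution theorem in both situations, and in the second we show that the hypothesis on the singularities is the right one.

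We call a complex \emph{diagonal} if locally it is a direct sum of shifts of $\sO$ and of $[\sO\xrightarrow{p}\sO]$, where in each degree the functions $p$ are totally ordered by divisibility (Definition \ref{diagonal}). We abbreviate ``local complete intersection'' to lci.

\begin{theo}\label{main} {\rm (Simultaneous Resolution.)}
Let $M$ be an integral noetherian algebraic stack. Let $\fE$ consist of either
\begin{enumerate}
\item[(a)] any one object of the bounded coherent derived category ${\rm D}^b(M)$, when $M$ is lci; or
\item[(b)] one virtually perfect object (Definition \ref{virtual}), for instance any perfect complex; or
\item[(c)] all the objects $R\pi_*(\sG\otimes\sL^{\otimes k})$, $k\ge0$, where $\pi:\cX\to M$ is proper, $\sL$ is a relatively globally generated line bundle, and $\sG\in{\rm D}^b(\cX)$ has finite Tor-dimension over $M$.
\end{enumerate}
Then there is a blowup $f:\wM\to M$ along one nonzero coherent ideal such that $Lf^*\sE$ is diagonal for all $\sE\in\fE$. In particular, every $\sH^i(Lf^*\sE)$ is locally free modulo torsion. Any dominant morphism from an integral stack that makes all members of $\fE$ diagonal factors uniquely through $f$.
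\end{theo}

\begin{defi}
An integral stack $M$ has the \emph{full derived resolution property} if for each $\sE\in{\rm D}^b(M)$ there is a proper birational morphism $f:\wM\to M$, with $\wM$ integral, such that $Lf^*\sE$ is diagonal.
\end{defi}

One would like every integral stack to have this property. That is false, already for a surface and for a Gorenstein toric variety (see \ref{examples}). Every curve has the property, by normalization, so the property of $M$ alone does not force $M$ to be lci. Once products are allowed, however, Theorem \ref{main}(a) has an exact converse.

\begin{theo}\label{converse} {\rm (Characterization.)}
Let $M$ be an integral DM stack of finite type over an algebraically closed field. The following are equivalent.
\begin{enumerate}
\item $M$ is lci.
\item $M\times X$ has the full derived resolution property for every lci variety $X$.
\item $M\times X\times\Ao$ has the full derived resolution property for some singular variety $X$.
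\item $M\times M\times M$ has the full derived resolution property.
\end{enumerate}
\end{theo}

The remaining hypothesis in Theorem \ref{main} is integrality. Over a non-reduced stack even a two-term complex may have no birational resolution (Remark \ref{fat}). There is always a resolution of degree one in the following sense.

\begin{theo}\label{nonintegral}
Let $M$ be any noetherian algebraic stack, and let $\fE$ be as in {\rm (a)}, {\rm (b)} or {\rm (c)}. There is a projective surjective morphism $f:\hM\to M$ such that
\begin{enumerate}
\item $Lf^*\sE$ is diagonal for all $\sE\in\fE$;
\item $f$ is an isomorphism over any open substack on which all $\sH^i(\sE)$, $\sE\in\fE$, are locally free;
\item $[Rf_*\sO_{\hM}]=[\sO_M]$ in the Grothendieck group of coherent sheaves.
\end{enumerate}
\end{theo}

Returning to stable maps, we obtain the following.

\begin{coro}\label{maps}
Let $M$ be an integral closed substack of $\Mgd$, such as the primary component. For all $g$ and $d$, one blowup of $M$ makes $R\pi_*\ff^*\sO_\bP(k)$ diagonal for every $k\ge0$.
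\end{coro}

For the primary component in genus one and two, resolutions independent of $k\geq 1$ are known from explicit modular blowups \cite{VZ,HL1,HLN}. Those blowups give smooth stacks, which we do not claim for ours.

\medskip
The diagonalization of a single coherent sheaf was also obtained by Grivaux \cite{Gri} on complex manifolds. It was extended to Artin stacks by Cobos Rabano, Mann, Manolache and Picciotto \cite{CMMP}. Perfect complexes of any amplitude on schemes are treated in \cite{St}. These results involve finitely many ideals, and the case of one perfect complex in Theorem \ref{main} is a routine extension of them. So is case (a) for hypersurfaces, where resolutions are eventually periodic \cite{Ei}. In higher codimension the matrices grow without bound. Brown, Dao and Sridhar \cite{BDS} show that over a complete intersection the ideals of minors of each \emph{fixed} size are eventually periodic. Theorem \ref{main} controls the minors of all sizes together.

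Our technical tool, Theorem \ref{graded}, diagonalizes all the pieces of a finitely generated graded module. The flattening theorems \cite{RG,Hi,Ry,Mc} discard torsion, whereas here the torsion must be kept and diagonalized. We borrow Hironaka's idea of blowing up a flattening stratum, and combine it with the step in \cite{HL} that divides a matrix by the exceptional equation. Over a valuation ring, the corresponding finiteness statement is due to Gabber and Ramero \cite[\S14.8]{GR}. The use of $M\times\Ao$ in the proof of Theorem \ref{nonintegral} is modeled on MacPherson's graph construction \cite[\S18.1]{Fu}. The proof of Theorem \ref{converse} starts from a result of Pollitz \cite{Po} on cohomological supports.

\section{Conventions and Terminology}

\begin{say}
Rings, schemes and stacks are noetherian. Stacks are Artin stacks with quasi-compact and separated diagonal, and proper morphisms are taken to be representable. No base field is fixed before \S\ref{sec-converse}. A \emph{chart} of $M$ is a smooth morphism from an affine scheme to $M$. We say that $M$ is \emph{lci} if it is covered by charts $\Spec Q/(w_1,\dots,w_c)$ with $Q$ a regular ring and $w_1,\dots,w_c$ a regular sequence.
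\end{say}

\begin{say}
A coherent ideal on a scheme $X$ is \emph{dense} if its zero locus contains no associated point of $X$. On a stack this is tested on charts. A \emph{modification} of $X$ is a proper morphism that is an isomorphism over an open set containing the associated points. Blowing up a dense ideal does not change the set of associated points, and it pulls effective Cartier divisors back to effective Cartier divisors. A composite of such blowups is a modification.
\end{say}

\begin{say}
For a matrix $\varphi$, let $I_m(\varphi)$ be the ideal of its $m\times m$ minors, with $I_m(\varphi)=(1)$ for $m\le0$. If $\varphi$ has $q$ rows and cokernel $N$, then $\Fitt_r(N)=I_{q-r}(\varphi)$ for all $r\in\mathbb Z$.

A \emph{derived object} is a bounded above complex with coherent cohomology, regarded in the derived category. On a chart it is represented by a bounded above complex of finite free modules.
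\end{say}

\begin{defi}\label{diagonal}
A bounded above complex of finite free modules over a local ring $O$ is \emph{diagonal} if it is a direct sum of complexes $O[-i]$ and complexes $[O\xrightarrow{p}O]$ placed in degrees $i,i+1$, and for each $i$ the elements $p$ that occur are totally ordered by divisibility. A derived object on $M$ is \emph{diagonal} if $M$ is covered by charts over whose local rings it is represented by diagonal complexes.
\end{defi}

Diagonal objects remain diagonal under any pullback. Their differentials are locally diagonalizable in the sense of \cite{HL}.

\begin{defi}\label{virtual}
An object of ${\rm D}^b(M)$ is \emph{virtually perfect} if $M$ is covered by charts $\Spec Q/(w_1,\dots,w_c)$, with $Q$ any noetherian ring and $w_1,\dots,w_c$ a regular sequence, on which the object is perfect as a complex of $Q$-modules.
\end{defi}

This is a variant of Avramov's finite virtual projective dimension. Perfect complexes are the case $c=0$. On an lci stack all objects of ${\rm D}^b(M)$ are virtually perfect. Thus case (a) of Theorem \ref{main} is contained in case (b).

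\section{Diagonalizing Graded Modules}

\begin{say}\label{setup}
Let $X$ be a scheme, and give the variables of $\sO_X[x_1,\dots,x_c]$ positive degrees. Let $P$ be a graded free module of finite rank over this algebra, and let $N=\bigoplus_kN_k$ be a graded quasi-coherent quotient of $P$.

Fix a monomial order on $P$. For $x\in X$, let $\ini(x)$ be the set of initial monomials of the kernel of $P\otimes\kappa(x)\to N\otimes\kappa(x)$. It is unchanged by extension of $\kappa(x)$, and it determines the Hilbert function
$$h_x(k)=\dim_{\kappa(x)} N_k\otimes\kappa(x).$$
We put $\Gamma(X,N)=\{\ini(x):x\in X\}$.
\end{say}

\begin{lemm}\label{finite}
The set $\Gamma(X,N)$ is finite.
\end{lemm}

\begin{proof}
By noetherian induction, it is enough to show that for $X$ integral and affine, $\ini(x)$ is constant on a nonempty open set. Take a monic Gr\"obner basis of the kernel at the generic point. After shrinking $X$, this basis is defined over $X$ and generates $\ker(P\to N)$, and the finitely many identities in Buchberger's criterion hold over $X$. It then specializes at every point to a Gr\"obner basis with the same initial monomials.
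\end{proof}

\begin{theo}\label{graded} {\rm (Graded Diagonalization.)}
In the situation of {\rm\ref{setup}}, suppose there is a function $h_0$ such that, for all $k$, the stalk of $N_k$ at every associated point of $X$ is free of rank $h_0(k)$. Then there are a composite $b:Y\to X$ of finitely many blowups along dense ideals, and effective Cartier divisors
$$D_1\le D_2\le\dots\le D_m$$
on $Y$, such that for all $k$ and all $y\in Y$ the module $(b^*N_k)_y$ is a direct sum of copies of $\sO_{Y,y}$ and of the $\sO_{D_j,y}$.
\end{theo}

\begin{proof}
By semicontinuity, $h_x\ge h_0$ for all $x$. The ideal $\Fitt_{h_0(k)-1}(N_k)$ is zero, since its stalks at the associated points are zero. Hence if $h_x=h_0$ for all $x$, every $N_k$ is locally free, and we take $m=0$.

\smallskip\noindent\emph{The basic step.}
Otherwise, by Lemma \ref{finite}, we can choose $h\ne h_0$ that is maximal among the $h_x$ for the pointwise order. The ideal
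$$\sJ=\sum_k\Fitt_{h(k)-1}(N_k)$$
is coherent because $X$ is noetherian. Its zero locus is $\{h_x\ge h\}=\{h_x=h\}$, so it is dense. Let $\beta:X'\to X$ be its blowup and $D$ the exceptional divisor. Let $N'$ be the quotient of $\beta^*N$ by the submodule annihilated by the ideal of $D$. Then $N'$ is a graded quotient of $\beta^*P$ that agrees with $\beta^*N$ away from $D$. In particular $(X',N')$ satisfies the hypothesis of the theorem.

Let $y\in D$, put $O=\sO_{X',y}$, and let $p$ be an equation of $D$ at $y$. Choose minimal generators and write $(\beta^*N_k)_y=O^{h(k)}/K_k$. The coordinates of the elements of $K_k$ generate the Fitting ideal of index $h(k)-1$. Taken over all $k$, they therefore generate $\sJ O=(p)$. Since $p$ is a nonzerodivisor, we can write
\begin{equation}\label{divide}
K_k=pK'_k,\qquad (N'_k)_y=O^{h(k)}/K'_k ,
\end{equation}
and some element of some $K'_k$ has a unit coordinate. So $N'\otimes\kappa(y)$ is a proper quotient of $N\otimes\kappa(y)$. Thus the set $\ini(y)$ formed with $N'$ strictly contains the set $\ini(\beta(y))$ formed with $N$.

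\smallskip\noindent\emph{Termination.}
We have shown that $\Gamma(X',N')$ arises from $\Gamma(X,N)$ by removing the members with Hilbert function $h$, and inserting finitely many members, each strictly containing a removed one. Repeat the basic step as long as possible.

Form a forest with a root for each member of $\Gamma(X,N)$ and a further vertex for each insertion of a new member. Attach that vertex to one removed at the same step which it strictly contains. There are finitely many roots. Each vertex is removed at most once, so it has finitely many children. There is no infinite path, since ascending chains of monomial submodules stabilize. By K\"onig's lemma the forest is finite. Every step removes a vertex, so the process stops, say after $m$ steps.

\smallskip\noindent\emph{The decomposition.}
We use induction on $m$. Suppose that $Y\to X'$ and $D'_1\le\dots\le D'_{m-1}$ satisfy the conclusion for $N'$, and write $D$ also for its pullback to $Y$. We claim that
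$$D\le D+D'_1\le\dots\le D+D'_{m-1}$$
satisfy it for $N$. This is clear away from $D$.

Let $O$ now be the local ring of $Y$ at a point of $D$. By \eqref{divide}, the pullbacks of $N'_k$ and $N_k$ have the form $O^{h(k)}/K$ and $O^{h(k)}/pK$. Over a local ring, two surjections from one finite free module onto a given module differ by an automorphism of the free module. So there is a basis $(e_l)$ of $O^{h(k)}$ with $K=\bigoplus_l Oq_le_l$, where each $q_l$ is $0$, $1$, or an equation of some $D'_j$. Then $O^{h(k)}/pK=\bigoplus_l O/(pq_l)$, which proves the claim.
\end{proof}

\section{Resolution of Derived Objects}

\begin{say}\label{ideals}
Let $\sE$ be a derived object on $M$, represented on a chart by a bounded above complex $(F,d)$ of finite free modules. Put
$$\rho_i=\operatorname{rk}F^{i+1}-\operatorname{rk}F^{i+2}+\cdots,\qquad
\sJ^i_r(\sE)=I_{\rho_i-r}(d^i)\quad(i,r\in\mathbb Z).$$
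Over a local ring, $F$ is the direct sum of a minimal complex, which depends only on $\sE$, and of complexes $[O\xrightarrow{1}O]$. Adding such a complex in degrees $i,i+1$ raises $\rho_i$ by one and replaces $d^i$ by $d^i\oplus1$. Adding it elsewhere changes neither $\rho_i$ nor the ideals of minors of $d^i$. Hence the $\sJ^i_r(\sE)$ are well-defined coherent ideals on $M$, compatible with pullback. We call them the \emph{determinantal ideals} of $\sE$. They are locally principal if $\sE$ is diagonal.

To treat non-integral stacks at the same time, we introduce a function $t$ and set
$$I_m(\varphi,t)=\sum_{j\ge0}t^jI_{m-j}(\varphi),\qquad
\sJ^i_r(\sE,t)=\sum_{j\ge0}t^j\sJ^i_{r+j}(\sE).$$
For $t=0$ these are the previous ideals.
\end{say}

\begin{lemm}\label{criterion}
Let $F$ be a bounded above complex of finite free modules over a local ring $O$, and let $t\in O$ be a non-unit. If each $I_m(d^i,t)$ is zero or invertible, then $F/tF$ is diagonal over $O/(t)$. When $t=0$, the elements $p$ in the decomposition can be taken to be nonzerodivisors.
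\end{lemm}

\begin{proof}
We first show, by induction on its size, that a matrix $\varphi$ with all $I_m(\varphi,t)$ zero or invertible is equivalent to
$$\operatorname{diag}(p_1,\dots,p_a)\oplus t\psi,$$
where $p_1|\cdots|p_a$ are nonzerodivisors. Here $t$ may be any element. If $t$ divides all entries, take $a=0$. Otherwise $I_1(\varphi,t)$ is invertible and is generated by an entry $p$ of $\varphi$. Then $t=pt'$, and $\varphi$ is equivalent to $p(1\oplus\varphi')$. Since
$$I_{m+1}(\varphi,t)=p^{m+1}I_m(\varphi',t')\qquad(m\ge0),$$
the induction hypothesis applies to $(\varphi',t')$ and gives the required form.

Accordingly, write
$$d^i=\delta^i\oplus t\psi^i:\ C^i\oplus \bar C^i\longrightarrow B^{i+1}\oplus \bar B^{i+1},$$
with $\delta^i$ the diagonal block. The nonzerodivisor $\det\delta^{i-1}$ multiplies $B^i$ into the image of $d^{i-1}$, so $d^iB^i=0$. As $\delta^i$ is injective, $B^i\subset\bar C^i$. Therefore
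$$F^i=C^i\oplus B^i\oplus(\bar C^i\cap\bar B^i).$$
Modulo $t$, the only nonzero components of the differential are the maps $\delta^i:C^i\to B^{i+1}$.
\end{proof}

The following notion covers all the cases of Theorem \ref{main}.

\begin{defi}\label{fg}
A collection $\fE$ of derived objects on $M$ is \emph{finitely generated} if $M$ is covered by charts $\Spec A$, each with a finitely generated graded module $N$ over some $A[x_1,\dots,x_c]$, $\deg x_j>0$, such that the following holds. For each $\sE\in\fE$ and each $i$, the sequence $(\sJ^i_r(\sE))_{r\in\mathbb Z}$ on the chart is, up to a shift of $r$, the sequence of Fitting ideals of a finite direct sum of modules taken from among the $N_k$.
\end{defi}

\begin{say}\label{closure}
One may allow finitely many modules $N^{(1)},\dots,N^{(l)}$ in place of $N$. Indeed, regard them as modules over one polynomial ring, multiply all degrees by $l$, shift $N^{(j)}$ by $j$, and take the direct sum. Finite generation is preserved by pullback and by finite unions. It is also preserved by adjoining all finite direct sums of members, since $I_m(\varphi\oplus\varphi')=\sum_jI_j(\varphi)I_{m-j}(\varphi')$.
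\end{say}

\begin{prop}\label{cases}
On any stack $M$, the collections {\rm (a)}, {\rm (b)} and {\rm (c)} of Theorem \ref{main} are finitely generated.
\end{prop}

\begin{proof}
Consider (b), which contains (a). Let $A=Q/(w_1,\dots,w_c)$ be a chart as in Definition \ref{virtual}, and represent $\sE$ by $F$ as in \ref{ideals}. For large $s$, the complex $F^{\le-s}$ is a free resolution of a module $G$. Since $\sE$ and $A$ are perfect over $Q$, so is $G$. After shrinking the chart, $G$ has a finite resolution $P$ by finite free $Q$-modules.

The Eisenbud--Shamash construction \cite[Theorems 7.1 and 7.2]{Ei} produces from $P$ a free resolution $(F',\partial)$ of $G$ over $A$. Its $A$-dual is the graded module
$$P^\vee\otimes_QA[\chi_1,\dots,\chi_c],\qquad\deg\chi_j=2,$$
with an $A[\chi_1,\dots,\chi_c]$-linear differential of degree one. The cokernel of this differential is a finitely generated graded module. Its pieces are presented by the transposes of the matrices $\partial_k$, and transposition does not change ideals of minors. By \ref{ideals}, applied to the two resolutions of $G$, this module accounts for all $d^i$ with $i<-s$. Only finitely many nonzero $d^i$ remain, and for these we use their own cokernels, placed in degree zero.

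Now consider (c), over a connected chart $\Spec A$. Finitely many sections generate $\sL$, and they define a proper morphism $u$ to $\PP^m_A$ with $u^*\sO(1)=\sL$. By the projection formula we may replace $\sG$ by $Ru_*\sG$, which again has finite Tor-dimension over $A$. So we may assume that $\sG$ is a bounded complex of coherent sheaves on $\PP^m_A$. The objects $\sE_k=R\Gamma(\sG(k))$ then have Tor-amplitude in an interval $[a,b]$ independent of $k$.

The direct sum over $k\ge0$ of the \v Cech complexes of the $\sG(k)$ is a bounded complex of graded $A[x_0,\dots,x_m]$-modules. Its cohomology is finitely generated, by Serre's theorems. It is thus quasi-isomorphic to a bounded above complex $(P,d)$ of finite graded free modules, whose degree $k$ part $P_k$ represents $\sE_k$. For $i<a$, the cokernel of $d^i:P^i_k\to P^{i+1}_k$ is flat over $A$, so up to a shift it has the Fitting ideals of the zero module. For the finitely many $i\ge a$ with $d^i\neq0$, we use the graded modules $\operatorname{coker}d^i$.
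\end{proof}

The module $N$ exists only locally, and the blowups in Theorem \ref{graded} involve choices. The next lemma lets us avoid gluing them.

\begin{lemm}\label{stabilize}
Let $\sI_1,\sI_2,\dots$ be dense ideals on a scheme $X$, all of which become invertible on some modification $Y\to X$. Then for all large $n$, all of them become invertible on the blowup $X_n$ of $X$ along $\sI_1\cdots\sI_n$.
\end{lemm}

\begin{proof}
A factor of an invertible ideal is invertible. So there are compatible proper morphisms $X_{n+1}\to X_n$ and $q_n:Y\to X_n$. Each $q_n$ is a modification. Hence $q_n$ is surjective and $\sO_{X_n}\to q_{n*}\sO_Y$ is injective.

The closed subschemes $Y\times_{X_n}Y$ of $Y\times_XY$ decrease with $n$. Their supports are therefore constant for $n\ge n_0$, say. As $q_n$ is surjective, $X_n\to X_{n_0}$ is then injective on geometric points, and being proper it is finite. The direct images of the $\sO_{X_n}$ on $X_{n_0}$ form an ascending chain inside the coherent sheaf $q_{n_0*}\sO_Y$, and this chain stabilizes. Thus $X_{n+1}\to X_n$ is an isomorphism for all large $n$. Since $\sI_j$ is invertible on $X_j$, the lemma follows.
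\end{proof}

\begin{prop}\label{principal}
Let $\fE$ be a finitely generated collection on $M$, and let $t\in\Gamma(M,\sO_M)$. Assume either that $M$ is integral and $t=0$, or that $t$ is a nonzerodivisor. Then the nonzero ideals $\sJ^i_r(\sE,t)$, $\sE\in\fE$, all become invertible on the blowup of $M$ along a product of finitely many of them.
\end{prop}

\begin{proof}
Cover $M$ by finitely many charts as in Definition \ref{fg}. We see that the ideals in question are countable in number. They are dense: this is clear in the first case, and in the second each contains a power of $t$. Blowing up commutes with flat base change. By Lemma \ref{stabilize}, it is therefore enough to make them invertible on a modification of each chart $X$.

In the first case $X$ is reduced. Apply Theorem \ref{graded} to the restriction of $N$ to each irreducible component, and let $Y$ be the disjoint union of the resulting integral schemes. Since the $D_j$ form a chain, every finite direct sum of the $N_k$ has locally principal Fitting ideals on $Y$. Our ideals are nonzero on each component of $Y$, so they are invertible.

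In the second case apply Theorem \ref{graded} to $N/tN$, with $h_0=0$. If $N'$ is presented by $\varphi$, then $N'/tN'$ is presented by $(\varphi\mid t\cdot{\rm id})$. Hence
$$\sum_{j\ge0}t^j\Fitt_{r+j}(N')=
\begin{cases}\Fitt_r(N'/tN')&\text{if }r\ge0,\\
t^{-r}\Fitt_0(N'/tN')&\text{if }r<0.\end{cases}$$
Let $N'$ be a finite direct sum of the $N_k$. The stalks of the pullback of $N'/tN'$ to $Y$ have no free summand, as they are killed by the nonzerodivisor $t$. They are thus sums of the $\sO_{D_j,y}$, and the displayed ideals are invertible on $Y$.
\end{proof}

By Proposition \ref{cases}, Theorems \ref{main} and \ref{nonintegral} are special cases of the following.

\begin{theo}\label{restated}
The conclusions of Theorem \ref{main} (for $M$ integral) and of Theorem \ref{nonintegral} (for any $M$) hold for every finitely generated collection $\fE$.
\end{theo}

\begin{proof}
Suppose $M$ is integral, and let $f:\wM\to M$ be the blowup of Proposition \ref{principal} with $t=0$. By Lemma \ref{criterion}, each $Lf^*\sE$ is diagonal, and its cohomology has stalks of the form
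\begin{equation}\label{stalks}
O^{\oplus a}\oplus O/(p_1)\oplus\dots\oplus O/(p_l)
\end{equation}
with the $p_j$ nonzerodivisors. So the cohomology is locally free modulo torsion. Let $Z\to M$ be dominant, with $Z$ integral, and suppose it makes all members of $\fE$ diagonal. The nonzero determinantal ideals become nonzero and locally principal on $Z$, hence invertible. The universal property of blowing up gives the unique factorization.

Now let $M$ be arbitrary. Pull $\fE$ back to $M\times\Ao$, let $t$ be the coordinate on $\Ao$, and let $b:W\to M\times\Ao$ be the blowup of Proposition \ref{principal}. Define $\hM\subset W$ to be the Cartier divisor $t=0$, and let $f:\hM\to M$ be induced by $b$. The morphism $b$ is projective and is an isomorphism where $t\ne0$. Hence $b$ and $f$ are surjective.

Property (1) follows from Lemma \ref{criterion}. Where the cohomology sheaves of $\sE$ are locally free, $\sE$ is represented over each local ring by a complex with zero differential. There each $\sJ^i_r(\sE,t)$ is locally generated by a power of $t$, which gives (2).

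For (3), let $\iota:M\to M\times\Ao$ be the zero section, and let $K$ be the cone of $\sO\to Rb_*\sO_W$. As $t$ is a nonzerodivisor on $W$, we have $L\iota^*Rb_*\sO_W=Rf_*\sO_{\hM}$. The cohomology sheaves of $K$ are coherent and have finite filtrations whose quotients are killed by $t$. For a sheaf killed by $t$, the two cohomology sheaves of its derived pullback by $\iota$ are isomorphic. Therefore $[L\iota^*K]=0$.
\end{proof}

\begin{rema}\label{fat}
Let $M=\Spec\kk[x,y]/(x^2,y^2)$ for a field $\kk$, and let $\sE$ be the complex $(x,y):\sO\to\sO^{\oplus2}$. If $Lf^*\sE$ is diagonal, then locally one of $f^*x$, $f^*y$ divides the other, so $f^*(xy)=0$. Thus $f$ is never an isomorphism over the generic point of $M$ (compare \cite[Corollary 4.4]{HL}).
\end{rema}

\section{Characterizing Complete Intersections}\label{sec-converse}

In this section $\kk$ is an algebraically closed field of any characteristic. Unadorned tensor products are over $\kk$, and complexes are graded homologically. We deduce Theorem \ref{converse} from a stronger statement.

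\begin{theo}\label{failure}
Let $M_1,M_2,M_3$ be integral DM stacks of finite type over $\kk$. Assume that $M_1$ is not lci, that $M_2$ is not smooth, and that $\dim M_3>0$. Then there is a coherent sheaf on $M_1\times M_2\times M_3$ whose derived pullback by a proper surjective morphism is never diagonal.
\end{theo}

\begin{say}
Let $A\to V$ be a homomorphism to a discrete valuation ring, and let $E$ be a bounded complex of finitely generated $A$-modules. We say that $E$ has \emph{bounded torsion along $V$} if one nonzero element of $V$ kills the torsion submodules of all the $V$-modules $\Tor^A_i(E,V)=H_i(E\otimes^L_AV)$. Unbounded torsion will be our obstruction.
\end{say}

\begin{lemm}\label{bounded}
Let $A$ be a reduced $\kk$-algebra of finite type and $G$ a finitely generated $A$-module. Suppose that the derived pullback of $G$ by some proper surjective morphism $Y\to\Spec A$ is diagonal. Then $G$ has bounded torsion along every $A\to V$.
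\end{lemm}

\begin{proof}
Choose a nonzerodivisor $h\in A$ such that $G[1/h]$ is projective. After replacing $h$ by a power, multiplication by $h$ on $G$ factors through a free module. Then $h$ kills $\Tor^A_i(G,-)$ for all $i>0$.

Apply Chow's lemma, pass to a component, and normalize. We may thus assume that $Y$ is a normal variety whose image is an irreducible component of $\Spec A$ containing the image of $\Spec V$. In particular $h\ne0$ on $Y$. By the valuative criterion, there is a discrete valuation ring $V'$ dominating $V$ such that $A\to V'$ factors through a local ring $O$ of $Y$.

The determinantal ideals of $G$ become principal in the domain $O$. By Lemma \ref{criterion}, $G\otimes^L_AO$ is a direct sum of shifts of $O$ and of complexes $[O\xrightarrow{p}O]$ with $p\ne0$. All but finitely many of the latter have their homology in positive degree, and for those $p$ divides $h$. In a normal noetherian domain, $h$ has only finitely many divisors up to units. So only finitely many ideals $pV'$ occur. The torsion of $\Tor^A_i(G,V')=\Tor^A_i(G,V)\otimes_VV'$ is a sum of modules $V'/pV'$ with $pV'\ne0$. It is therefore bounded, and we conclude by faithful flatness.
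\end{proof}

The point is that $h$ may vanish in $V$, so that $h$ itself gives no bound.

\begin{say}\label{R}
Let $R$ be the local ring at a closed point of a reduced scheme of finite type over $\kk$, and assume that $R$ is not a complete intersection. Write $R=Q/I$, where $(Q,\fn)$ is the local ring of a smooth variety at a closed point and $I\subset\fn^2$. The next lemma is a case of Pollitz's characterization of complete intersections by cohomological support \cite{Po}. For reduced rings it has a short geometric proof.
\end{say}

\begin{lemm}\label{support}
There is $w\in I\setminus\fn I$ such that $R$ has infinite projective dimension over $Q/(w)$.
\end{lemm}

\begin{proof}
Let $w_1,\dots,w_l$ be minimal generators of $I$. Let $H\subset\PP^{l-1}_Q$ be the hypersurface $\sum a_jw_j=0$, which contains $Z=\PP^{l-1}_R$. The points at which $\sO_Z$ has infinite projective dimension over $\sO_H$ form a closed set $\Sigma$.

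Since $R$ is not a complete intersection, $I$ has a minimal prime $\fp$ of height less than $l$. So the $w_j$ satisfy a nontrivial linear relation in $\fp Q_\fp/\fp^2Q_\fp$. This relation is a point of $\PP^{l-1}_Q$ over $\fp$ at which $H$ is singular. At that point $Z$ is regular, because $R_\fp$ is a field. If $\sO_Z$ had finite projective dimension over $\sO_H$ there, so would the residue field, and $H$ would be regular. Hence $\Sigma\ne\emptyset$.

By properness, $\Sigma$ contains a $\kk$-point $[c_1:\dots:c_l]$ of the closed fiber, say with $c_1=1$. Put $w=\sum c_jw_j$. As $w\ne0$, the functions $a_j/a_1-c_j$, $j\ge2$, form a regular sequence on the local rings of both $H$ and $Z$ at this point. The quotients are $Q/(w)$ and $R$, and passing to them preserves the projective dimension.
\end{proof}

\begin{say}\label{facts}
We recall three facts about free resolutions. We write $A\langle\xi_1,\dots,\xi_e,T\rangle$ for the tensor product of the exterior algebra on variables $\xi_j$ of degree one and the divided power algebra on a variable $T$ of degree two. Differentials are derivations with $dT^{(i)}=dT\cdot T^{(i-1)}$, where $T^{(-1)}=0$.

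(i) (Tate \cite[Theorem 4]{Ta}.) Let $x_1,\dots,x_e$ be a regular sequence in a ring $P$, and let $w=\sum y_jx_j$ be a nonzerodivisor. Then $(P/w)\langle\xi_1,\dots,\xi_e,T\rangle$, with $d\xi_j=x_j$ and $dT=\sum y_j\xi_j$, is a free resolution of $P/(x_1,\dots,x_e)$ over $P/(w)$.

(ii) (Gulliksen \cite{Gu}; see \cite[\S6.3]{Av}.) Over a local ring, start from the Koszul complex on minimal generators of the maximal ideal. Adjoin variables that kill a minimal set of generators of $H_1$, then of $H_2$, and so on. The result is a \emph{minimal} free resolution of the residue field.

(iii) (Eisenbud \cite[\S1]{Ei}.) Let $A=B/(g)$ with $g$ a nonzerodivisor, and let $E$ be a bounded below complex of free $A$-modules. Lift its differential to maps $\tilde d$ between free $B$-modules $\tilde E_i$, and write $\tilde d^2=g\tilde\chi$. The reduction $\chi$ of $\tilde\chi$ is a chain map of degree $-2$, natural in $E$ up to homotopy. For a bounded complex $Z$ of $A$-modules there are exact sequences
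\begin{equation}\label{change}
\Tor^A_{i+2}(E,Z)\xrightarrow{\ \chi\ }\Tor^A_i(E,Z)\longrightarrow\Tor^B_{i+1}(E,Z).
\end{equation}
They come from the $B$-free resolution of $E$ with terms $\tilde E_i\oplus\tilde E_{i-1}$ and differential $(a,b)\mapsto(\tilde da+gb,-\tilde\chi a-\tilde db)$.
\end{say}

The following construction is the heart of the proof.

\begin{prop}\label{unbounded}
Let $R$ be as in {\rm\ref{R}}. Let $S=\kk[s]/(s^n)$ with $n\ge2$, and let $V$ be the local ring of a smooth curve at a closed point. Put $A=R\otimes S\otimes V$, and let $A\to V$ be induced by the residue maps of $R$ and $S$. Then some bounded complex of finitely generated $A$-modules has unbounded torsion along $V$.
\end{prop}

\begin{proof}
Let $\mu$ be a uniformizer of $V$, and let $x_1,\dots,x_e$ be minimal generators of $\fn$. Take $w$ from Lemma \ref{support}, and write $w=\sum y_jx_j$ with $y_j\in\fn$. The ring
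$$C=(Q\otimes V)[s]/(w-\mu s^n)$$
maps onto $A$. By \ref{facts}(i), $V$ has the $C$-free resolution $F=C\langle\xi_1,\dots,\xi_e,\zeta,T\rangle$, where $\zeta$ has degree one and
\begin{equation}\label{tate}
d\xi_j=x_j,\qquad d\zeta=s,\qquad dT=\sum y_j\xi_j-\mu s^{n-1}\zeta .
\end{equation}
Put $G=F\otimes_CA$, and let $E=\tau_{\le e}G$ be its canonical truncation. We have an exact sequence of complexes
$$0\longrightarrow W\longrightarrow G\longrightarrow E\longrightarrow0,$$
and the augmentation $G\to V$ factors through $E$. We assume that $E$ has bounded torsion along $V$ and derive a contradiction.

\smallskip\noindent\emph{Step 1: $W[1/\mu]$ is acyclic.}
After inverting $\mu$, the equation of $C$ is a unit times a monic polynomial in $s$. So $C[1/\mu]$ is flat over $Q$, and $A[1/\mu]=C[1/\mu]\otimes_QR$. Hence $G[1/\mu]$ computes $\Tor^Q(V[1/\mu],R)$. This vanishes above degree $e$, since $Q$ is regular of dimension $e$.

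\smallskip\noindent\emph{Step 2: one power of $\mu$ kills all $\Tor^A_i(W,V)$.}
Let $A_0=R\otimes S$. The first Koszul homology of the local ring $A_0$ is $(I,s^n)/(\fn,s)(I,s^n)$. Under this identification the cycle $\sum y_j\xi_j$ corresponds to the class of $w$, which is nonzero because $w\notin\fn I$. By \ref{facts}(ii), a minimal $A_0$-free resolution $X$ of $\kk$ is obtained by adjoining further variables to $G/\mu G$. In particular $G/\mu G\to X$ is a split injection of graded modules.

Now $X\otimes V$ is an $A$-free resolution of $V$. Both $G$ and $X\otimes V$ acquire zero differential after applying $-\otimes_AV$. Therefore
$$\Tor^A_i(G,V)\longrightarrow\Tor^A_i(V,V)$$
is a map of finite free $V$-modules. Comparison maps are unique up to homotopy, so its reduction modulo $\mu$ is induced by $G/\mu G\to X$, and is injective. The map is thus split injective.

It factors through $\Tor^A_i(E,V)$, so the long exact sequence gives
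$$\Tor^A_i(E,V)\cong\Tor^A_i(G,V)\oplus\Tor^A_{i-1}(W,V).$$
The last summand is torsion by Step 1. Our assumption on $E$ now proves the claim.

\smallskip\noindent\emph{Step 3: changing coefficients.}
Let $K$ be the Koszul complex of $R$ on $x_1,\dots,x_e$. Regard $Z=K\otimes V$ as a complex of $A$-modules on which $s$ acts by zero. It has finitely many nonzero homology modules, each a direct sum of copies of $V$. By Step 2, one power $\mu^a$ kills all $\Tor^A_i(W,Z)$. So $\mu^a$ kills the kernel and cokernel of
$$\theta:\Tor^A_i(G,Z)\longrightarrow\Tor^A_i(E,Z)$$
for every $i$.

When $s=0$, the formulas \eqref{tate} no longer involve $\mu$. By \ref{facts}(i) for $Q/(w)$, we get
$$\Tor^A(G,Z)\cong\Tor^{Q/(w)}(\kk,K)\otimes\kk\langle\zeta\rangle\otimes V .$$
Since the $x_j$ act by zero on $\kk$, we also have
$$\Tor^{Q/(w)}(\kk,K)\cong\Tor^{Q/(w)}(\kk,R)\otimes{\textstyle\bigwedge}\kk^e .$$
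Thus the $\Tor^A_i(G,Z)$ are finite free $V$-modules, and by the choice of $w$ they are nonzero for arbitrarily large $i$. Freeness implies that $\theta$ is injective.

\smallskip\noindent\emph{Step 4: the contradiction.}
Apply \ref{facts}(iii) to $A=B/(s^n)$, where $B=(R\otimes V)[s]$. The complex $Z$ is perfect over $B$ and $E$ is bounded, so $\Tor^B_i(E,Z)=0$ for large $i$. By \eqref{change}, applied to a free resolution of $E$, there is $i_0$ such that
$$\chi:\Tor^A_{i+2}(E,Z)\longrightarrow\Tor^A_i(E,Z)$$
is surjective for all $i\ge i_0$.

On the other hand, lift $G$ to $B$ by the formulas \eqref{tate}. As $w=0$ in $B$, we find $\tilde d^2=-\mu s^n\partial_T$, where $\partial_TT^{(i)}=T^{(i-1)}$. So on $G$ the operator $\chi$ is $\mu$ times the chain map $-\partial_T$.

Choose $i\ge i_0$ with $\Tor^A_i(G,Z)\neq0$, and let $\gamma$ be a member of a basis of this module. By surjectivity, $\theta\gamma=\chi^{a+1}\epsilon$ for some $\epsilon\in\Tor^A_{i+2a+2}(E,Z)$. By Step 3, $\mu^a\epsilon=\theta\gamma'$ for some $\gamma'$. Since $\theta$ is injective and commutes with $\chi$,
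$$\mu^a\gamma=\chi^{a+1}\gamma'\in\mu^{a+1}\Tor^A_i(G,Z).$$
This is impossible for a basis element of a free $V$-module.
\end{proof}

To replace $S$ by an arbitrary singularity we use a splitting of the kind familiar from Levin's large homomorphisms \cite{Le}.

\begin{lemm}\label{large}
Let $R'$ be the local ring at a singular closed point of a scheme of finite type over $\kk$. There is a surjection $R'\to S=\kk[s]/(s^n)$, with $n\ge2$, such that $\kk$ is a direct summand of $S\otimes^L_{R'}\kk$ in the derived category of $S$.
\end{lemm}

\begin{proof}
Write $R'=Q'/I'$, with $(Q',\fn')$ regular and $0\ne I'\subset\fn'^2$. Let $v\in I'$ have the least possible order $n$. Choose regular parameters $u_1,\dots,u_l$ of $Q'$ such that $u_1^n$ has coefficient $1$ in the initial form of $v$. Then $S=R'/(u_2,\dots,u_l)$ is $\kk[s]/(s^n)$, with $s=u_1$. Write $v=\sum v_ju_j$ with $v_j\in\fn'^{\,n-1}$. The image of $v_j$ in $S$ is $c_js^{n-1}$, where $c_j\in\kk$ and $c_1=1$.

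Let $X=R'\langle\eta_1,\dots,\eta_l,T\rangle$, with $d\eta_j=u_j$ and $dT=\sum v_j\eta_j$. This is a complex of free modules augmented to $\kk$. So the augmentation of $X\otimes_{R'}S$ factors through $S\otimes^L_{R'}\kk$. In $X\otimes_{R'}S$, put $\eta=\sum_{j\ge2}c_j\eta_j$ and
$$e_{2i}=T^{(i)}-s^{n-2}\eta_1\eta\,T^{(i-1)},\qquad e_{2i+1}=\eta_1T^{(i)} .$$
From $d\eta_1=s$, $d\eta=0$ and $dT=s^{n-1}(\eta_1+\eta)$, we obtain
$$de_{2i+1}=se_{2i},\qquad de_{2i+2}=s^{n-1}e_{2i+1}.$$
So the $e_i$ span a subcomplex that the augmentation maps quasi-isomorphically to $\kk$. This gives the splitting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}]
Choose affine \'etale charts $U_j\to M_j$ and closed points with local rings $R_j$, such that $R_1$ is not a complete intersection, $R_2$ is singular, and $R_3$ is regular of positive dimension. Let $R_2\to S$ be as in Lemma \ref{large}, and let $V$ be the quotient of $R_3$ by all but one of a system of regular parameters. We have a surjection
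$$A'=R_1\otimes R_2\otimes R_3\longrightarrow A=R_1\otimes S\otimes V.$$
In the derived category of $A$,
$$A\otimes^L_{A'}V\cong\kk\otimes(S\otimes^L_{R_2}\kk)\otimes(V\otimes^L_{R_3}V).$$
The last factor is a Koszul complex with zero differential. By Lemma \ref{large}, $V$ is therefore a direct summand of this object.

Let $E$ be the complex of Proposition \ref{unbounded}. Then $E\otimes^L_AV$ is a direct summand of $E\otimes^L_{A'}V$, so $E$ has unbounded torsion along $V$ also over $A'$. The same holds for a high syzygy module in an $A'$-free resolution of $E$, since this discards only finitely many Tor modules. Now $A'$ is a localization of the coordinate ring of $U=U_1\times U_2\times U_3$. Hence there is a coherent sheaf $\sG$ on $U$ with unbounded torsion along $V$.

Let $q:U\to M=M_1\times M_2\times M_3$ be the product chart. It is \'etale and separated, so the diagonal of $U\times_MU$ is open and closed. By flat base change, $\sG$ is a direct summand of $q^*q_*\sG$. The sheaf $q_*\sG$ is the filtered union of its coherent subsheaves \cite[Proposition 15.4]{LMB}. So $\sG$ is a direct summand of $q^*\sG'$ for some coherent sheaf $\sG'$ on $M$, and $q^*\sG'$ has unbounded torsion along $V$. If a proper surjective morphism made $\sG'$ diagonal, its base change to $U$ would contradict Lemma \ref{bounded}.
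\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Products of integral lci stacks of finite type over $\kk$ are integral and lci. So (1) implies (2) and (4), by Theorem \ref{main}. Applying (2) to the product of a cuspidal cubic and $\Ao$ gives (3). If $M$ is not lci, then it is singular and of positive dimension, and Theorem \ref{failure} shows that (3) and (4) both fail.
\end{proof}

\begin{say}\label{examples}
The affine cone over the cubic Veronese surface is Gorenstein but not lci, since it has $27$ minimal equations and codimension $7$. Its product with a two-dimensional quadric cone and $\Ao$ is a normal Gorenstein toric variety without the full derived resolution property.

There is also an example of dimension two, the least possible. Run the proof of Theorem \ref{failure} at the origins of the curves with coordinate rings $\kk[a^3,a^4,a^5]$, $\kk[b^2,b^3]$ and $\kk[\mu]$. The element $\sigma=a^3-b^2$ is a nonzerodivisor of $A'$ that vanishes in $V$. Thus $E\otimes^L_{A'}A'/(\sigma)$ is bounded and still has unbounded torsion along $V$. The substitution $a=z^2$, $b=z^3$ gives
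$$\bigl(\kk[a^3,a^4,a^5]\otimes\kk[b^2,b^3]\bigr)/(\sigma)\cong\kk[z^6,z^8,z^9,z^{10}],$$
because it is a surjection between free modules of rank six over $\kk[z^6]$. Passing to a high syzygy and using Lemma \ref{bounded}, we see that the surface
$$\Spec\kk[z^6,z^8,z^9,z^{10},\mu]$$
does not have the full derived resolution property. We do not know a description of all the individual varieties that have it.
\end{say}

\section{Euler Classes and Stable Maps}

\begin{say}
Let $M$ be an integral DM stack of finite type over a field. Let $\sE$ belong to a finitely generated collection, with $\sH^i(\sE)$ torsion for $i\ne0$ and $\sH^0(\sE)$ of rank $r$. Take a proper birational morphism $f:\wM\to M$ from an integral stack such that $Lf^*\sE$ is diagonal. Following \cite{HL}, put
$$\mathbf e(\sE)=f_*\Bigl(c_r\bigl(\sH^0(Lf^*\sE)/{\rm torsion}\bigr)\cap[\wM]\Bigr)\in A_*(M)_{\mathbb Q}.$$
Any such $f$ factors through the minimal resolution of $\sE$ given by Theorem \ref{restated}. The decomposition behind \eqref{stalks} shows that the bundle $\sH^0/{\rm torsion}$ commutes with further dominant pullback to integral stacks. By the projection formula, $\mathbf e(\sE)$ does not depend on $f$. For a perfect complex in non-negative degrees $\sH^0$ has no torsion, and this is the class of \cite{HL}.
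\end{say}

\begin{proof}[Proof of Corollary \ref{maps}]
The universal curve over $M$ is proper and flat, and $\ff^*\sO_\bP(1)$ is globally generated. Apply Theorem \ref{main}(c) with $\sG=\sO$.
\end{proof}

\begin{say}
Let $(\tilde\pi,\tilde\ff)$ be the universal family over this blowup $\wM$. The complexes $R\tilde\pi_*\tilde\ff^*\sO_\bP(k)$ have Tor-amplitude in $[0,1]$, so all the sheaves $\tilde\pi_*\tilde\ff^*\sO_\bP(k)$ are locally free. In characteristic zero, take $M$ to be the primary component, with $d>2g-2$. Then the modular Euler classes of \cite{HL}, for hypersurfaces of all degrees, come from vector bundles on the one stack $\wM$. By \ref{closure}, the blowup can be chosen to diagonalize as well all the direct sums $\bigoplus_jR\pi_*\ff^*\sO_\bP(k_j)$ attached to complete intersections in $\bP$.
\end{say}

\begin{rema}
Global generation cannot be dropped from Theorem \ref{main}(c). Let $M$ be the Jacobian of a complex curve of genus two, and let $\sL$ be a Poincar\'e bundle of degree zero. For $k\ge1$, the fiber cohomology of $R\pi_*\sL^{\otimes k}$ jumps exactly at the $k$-torsion points of $M$. A proper birational morphism to $M$ is an isomorphism near some torsion point. Since the fiber cohomology of a diagonal object on a surface cannot jump at an isolated point, no such morphism works for all $k$.
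\end{rema}

\begin{thebibliography}{99}
\bibitem{Av} L. L. Avramov, {\em Infinite free resolutions,} in Six Lectures on Commutative Algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.
\bibitem{BDS} M. K. Brown, H. Dao and P. Sridhar, {\em Periodicity of ideals of minors in free resolutions,} arXiv:2306.00903.
\bibitem{CMMP} A. Cobos Rabano, E. Mann, C. Manolache and R. Picciotto, {\em Higher genus reduced Gromov--Witten invariants via desingularizations of sheaves,} arXiv:2310.06727.
\bibitem{Ei} D. Eisenbud, {\em Homological algebra on a complete intersection, with an application to group representations,} Trans. Amer. Math. Soc. 260 (1980), 35--64.
\bibitem{Fu} W. Fulton, {\em Intersection Theory,} Springer, 1984.
\bibitem{GR} O. Gabber and L. Ramero, {\em Foundations for almost ring theory,} Release 7.5, arXiv:math/0409584.
\bibitem{Gri} J. Grivaux, {\em Chern classes in Deligne cohomology for coherent analytic sheaves,} arXiv:0712.2207.
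\bibitem{Gu} T. H. Gulliksen, {\em A proof of the existence of minimal $R$-algebra resolutions,} Acta Math. 120 (1968), 53--58.
\bibitem{Hi} H. Hironaka, {\em Flattening theorem in complex-analytic geometry,} Amer. J. Math. 97 (1975), 503--547.
\bibitem{HL1} Y. Hu and J. Li, {\em Genus-one stable maps, local equations, and Vakil--Zinger's desingularization,} Math. Ann. 348 (2010), 929--963.
\bibitem{HL} Y. Hu and J. Li, {\em Derived resolution property for stacks, Euler classes and applications,} arXiv:1009.5109.
\bibitem{HLN} Y. Hu, J. Li and J. Niu, {\em Genus two stable maps, local equations and modular resolutions,} Moduli 3 (2026), e12; arXiv:1201.2427.
\bibitem{LMB} G. Laumon and L. Moret-Bailly, {\em Champs alg\'ebriques,} Springer, 2000.
\bibitem{Le} G. Levin, {\em Large homomorphisms of local rings,} Math. Scand. 46 (1980), 209--215.
\bibitem{Mc} M. McQuillan, {\em Flattening and algebraisation,} arXiv:2412.00998.
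\bibitem{Po} J. Pollitz, {\em The derived category of a locally complete intersection ring,} Adv. Math. 354 (2019), 106752.
\bibitem{RG} M. Raynaud and L. Gruson, {\em Crit\`eres de platitude et de projectivit\'e,} Invent. Math. 13 (1971), 1--89.
\bibitem{Ry} D. Rydh, {\em Functorial flatification of proper morphisms,} preprint, 2024.
\bibitem{St} The Stacks Project, chapter {\em More on Flatness,} section {\em Blowing up complexes.}
\bibitem{Ta} J. Tate, {\em Homology of Noetherian rings and local rings,} Illinois J. Math. 1 (1957), 14--27.
\bibitem{VZ} R. Vakil and A. Zinger, {\em A desingularization of the main component of the moduli space of genus-one stable maps into $\PP^n$,} Geom. Topol. 12 (2008), 1--95.
\end{thebibliography}

\end{document}
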